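\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\G}{\mathfrak G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\la}{\lambda}
\newcommand{\T}{\otimes}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rk}{\operatorname{rk}}
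\newcommand{\tP}{\widetilde\Pi}

\begin{document}

\title[Birational maps and principal quiver Grassmannians]
{Birational maps, principal quiver Grassmannians and poset polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a projective representation $P$ and an injective representation $I$ of an acyclic quiver, we study the closure of the graph of the rational map from a projective space to $\Gr_{\dim P}(P\oplus I)$. We compute all fibers of its projection to the quiver Grassmannian. They are projectivized Hom spaces for all $P$ and $I$ exactly when the quiver is Dynkin. For all acyclic orientations of types $A$ and $\widetilde A$ we also obtain defining relations and monomial bases for the associated cyclic modules, and toric degenerations of the graph closure. Feigin's theorems on PBW degenerate flag varieties form the equioriented type $A$ case.
\end{abstract}

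\maketitle

\section*{Introduction}
The closure of the graph of the birational map from a projective space to a Grassmannian was studied in \cite{BSS,F1}. In \cite{F2} Feigin extended the theory to the PBW degenerate flag varieties of type $A$, and Katzuv \cite{Ka} has recently treated degenerate symplectic Grassmannians. The varieties of \cite{F2} are quiver Grassmannians for the equioriented type $A$ quiver \cite{CFR1}, and the fibers of the graph closure are expressed in terms of this quiver. Our aim is to find out what holds for other quivers.

We work over $\bC$. Let $Q$ be a finite acyclic quiver, and let $P$ and $I$ be a projective and an injective $Q$-module of finite dimension. We put
\[
H=\Hom_Q(P,I),\qquad \cF=\cF(P,I)=\Gr_{\dim P}(P\oplus I).
\]
For Dynkin quivers these varieties were introduced in \cite{CFR1}; they are among the principal quiver Grassmannians of \cite{FF,CFR2}. Sending a homomorphism to its graph gives an open embedding $\imath:H\to\cF$. We consider
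\[
\G=\overline{\{([1:f],\imath(f)):\ f\in H\}}\subset \bP(\bC\oplus H)\times\cF
\]
and the projection $\varphi:\G\to\cF$, which is an isomorphism over $\imath(H)$.

For $U\in\cF$ let $N_I=U\cap I$, and let $N_P$ be the image of $U$ in $P$. The modules $P/N_P$ and $N_I$ have the same dimension vector, which is zero exactly for $U\in\imath(H)$. We regard $\Hom_Q(P/N_P,N_I)$ as a subspace of $H$. Let $\Rep_r$ be the space of representations of dimension vector $r$. We call $A,B\in\Rep_r$ \emph{inseparable} if $(A,B)$ lies in the closure of the set of pairs of isomorphic representations.

\begin{theoremA}\label{A}
Let $U\in\cF\setminus\imath(H)$.
\begin{enumerate}
\item The fiber $\varphi^{-1}(U)$ consists of the points $[f]\in\bP\Hom_Q(P/N_P,N_I)$ such that the kernel and the cokernel of $f:P/N_P\to N_I$ are inseparable.
\item If $Q$ is Dynkin, of any type and orientation, then the scheme-theoretic fiber over $U$ is $\bP\Hom_Q(P/N_P,N_I)$.
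\item If $Q$ is connected and not Dynkin, then for suitable $P$, $I$ and $U$ the fiber is a non-empty proper subset of $\bP\Hom_Q(P/N_P,N_I)$.
\end{enumerate}
\end{theoremA}

Thus the fiber formula of \cite{F2} characterizes Dynkin quivers.

The other two main theorems of \cite{F2} are combinatorial and algebraic. We extend them to types $A$ and $\widetilde A$, with arbitrary acyclic orientation and arbitrary $P$ and $I$. To $\la\in\bZ_{\ge0}^{Q_0}$ and $M\in\bZ_{\ge0}$ we attach a polytope $X_{\la,M}$. Its inequalities come from chains in a poset, which in type $\widetilde A$ is wrapped around a cylinder. Let $S_{\la,M}$ be the set of its integer points.

\begin{theoremA}\label{B}
In types $A$ and $\widetilde A$ one has $S_{\la,M}+S_{\la',M'}=S_{\la+\la',M+M'}$ and $X_{\la,M}+X_{\la',M'}=X_{\la+\la',M+M'}$.
\end{theoremA}

For any $Q$, the homogeneous coordinate ring of $\G$ is the direct sum of the duals of certain cyclic modules $L_{\la,M}$ over the symmetric algebra $S(H)$. For $f\in H$ put $\la(f)=\sum_d\la_d\rk f_d$. Let $J_{\la,M}\subset S(H)$ be the ideal generated by the powers $f^{M+\la(f)+1}$, $f\in H$.

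\begin{theoremA}\label{C}
In types $A$ and $\widetilde A$ one has $L_{\la,M}\simeq S(H)/J_{\la,M}$, and the monomials with exponents in $S_{\la,M}$ give a basis of $L_{\la,M}$. The variety $\G$ is normal and Cohen--Macaulay, with rational singularities. If $M$ and all $\la_d$ are positive, then $\G$ degenerates flatly to the toric variety of $X_{\la,M}$.
\end{theoremA}

For the remaining quivers we determine what these relations define.

\begin{theoremA}\label{D}
For any acyclic quiver, $(S(H)/J_{\la,M})^*$ is the space of sections of $\cO(\la,M)$ on the normalization of $\G$. One has $L_{\la,M}\simeq S(H)/J_{\la,M}$ for all $\la$ and $M$ if and only if the homogeneous coordinate ring of $\G$ is normal.
\end{theoremA}

We do not know whether this ring is normal in types $D$ and $E$, and we do not construct toric degenerations in those types.

Several ideas are borrowed. The description of points of $\cF$ through the pairs $(N_P,N_I)$ comes from \cite{CFR1}. The use of linear programming duality for the Minkowski property is due to Feigin and Samotij \cite[Appendix]{F1}; our min--max argument is in the tradition of \cite{GK,Fr}. The plan of straightening monomials supported on chains goes back to \cite{FFL}. We obtain the straightening relations from powers of elements of small rank, in place of the Borel action used there.

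Section \ref{sec:comb} introduces the polytopes and proves Theorem \ref{B}. Section \ref{sec:rep} treats the modules $L_{\la,M}$. Section \ref{sec:geom} contains the proof of Theorem \ref{A}, which is independent of the earlier sections, and completes the proof of Theorem \ref{C}. Theorem \ref{D} is proved in Section \ref{sec:gen}.

\section{Combinatorics}\label{sec:comb}
For any acyclic $Q$ there are vector spaces $V_i$, $W_i$, $i\in Q_0$, such that the components of $P$ and $I$ at a vertex $d$, and the space $H$, are
\begin{equation}\label{eq:paths}
P_d=\bigoplus_{i\leadsto d}V_i,\qquad I_d=\bigoplus_{d\leadsto j}W_j,\qquad H=\bigoplus_{i\leadsto j}\Hom(V_i,W_j).
\end{equation}
The sums run over paths, including the trivial ones. The block of $f_d:P_d\to I_d$ labeled by $i\leadsto d$ and $d\leadsto j$ is the component of $f$ labeled by the concatenated path.

In this section the underlying graph of $Q$ is a path (type $A$) or a cycle (type $\widetilde A$), with vertices $1,\dots,n$ in their natural order.

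\subsection{Polytopes}
In type $A$ let $\widetilde Q=Q$. In type $\widetilde A$ let $\widetilde Q$ be the universal cover of $Q$, with vertex set $\bZ$; we extend $V_i$, $W_i$ and $\la_i$ periodically. Since $Q$ is acyclic, paths in $\widetilde Q$ have bounded length. We write $|\la|=\la_1+\dots+\la_n$.

Choose bases of the spaces $V_i$ and label the basis vectors of $V_i$ by distinct real numbers $c\in[i,i+1)$, called \emph{columns}. Likewise, label the basis vectors of $W_j$ by \emph{rows} $\rho\in[j,j+1)$. In type $\widetilde A$ we do this $n$-periodically.

A \emph{cell} is a pair $x=(c,\rho)$ such that $\widetilde Q$ has a path from $\lfloor c\rfloor$ to $\lfloor\rho\rfloor$. The cells form a poset $\tP$, with $(c,\rho)\le(c',\rho')$ if $c\le c'$ and $\rho\le\rho'$. Let $\underline x\le\overline x$ be the two endpoints of the path of $x$. Both are weakly increasing functions of $x$. The set
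\[
\tP_d=\{x\in\tP:\ \underline x\le d\le\overline x\}
\]
is a rectangle, that is, the product of a set of columns and a set of rows.

In type $A$ put $\Pi=\tP$. In type $\widetilde A$ put $\Pi=\tP/\langle\sigma\rangle$, where $\sigma(c,\rho)=(c+n,\rho+n)$. A path in $Q$ visits each vertex at most once, so $\tP_d$ maps injectively to $\Pi$. Statements involving $\sigma$ are to be ignored in type $A$. We often write $x$ for the image of a cell $x$ in $\Pi$.

We use two kinds of chains.
\begin{itemize}
\item An \emph{open chain} $C$ is a sequence $x_1<\dots<x_k$ in $\tP$. We put $\la(C)=\sum_{d=\underline{x_1}}^{\overline{x_k}}\la_d$.
\item A \emph{closed chain} $C$ (type $\widetilde A$ only) is a sequence $x_1<\dots<x_k$ together with an integer $w\ge1$ such that $x_k<\sigma^wx_1$. We put $\la(C)=w|\la|$.
\end{itemize}
A \emph{family} is a collection of chains all of whose elements have distinct images in $\Pi$. For $s\in\bR^\Pi$ let $s(C)=\sum_{x\in C}s_x$. We define $X_{\la,M}\subset\bR_{\ge0}^\Pi$ by the inequalities
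\begin{equation}\label{eq:ineq}
\sum_a s(C_a)\le M+\sum_a\la(C_a)\quad\text{ for all families }(C_a),
\end{equation}
and put $S_{\la,M}=X_{\la,M}\cap\bZ^\Pi$. There are finitely many left hand sides, and the right hand sides are non-negative integers. Hence $X_{\la,M}$ is a rational polytope.

\begin{example}
Let $Q$ be equioriented of type $A$ and let all $V_i$, $W_j$ be one-dimensional. Then $\Pi$ is the set of positive roots, and \eqref{eq:ineq} are the chain inequalities of \cite[Section 1]{F2}. For $M=0$ one gets the polytopes of \cite{FFL}.
\end{example}

\begin{example}
Let $Q$ be the Kronecker quiver $1\rightrightarrows2$, with $V_1=W_2=\bC$ and $V_2=W_1=0$. Then $\Pi=\{x,y\}$ with $x<y<\sigma x$. The closed chain gives $s_x+s_y\le M+\la_1+\la_2$. If $\la_1,\la_2>0$, this does not follow from the inequalities for open chains.
\end{example}

\subsection{Dual problem}
For $1\le d\le n$ let $\mathcal A_d\subset\bZ^\Pi$ be the set of indicator vectors of antichains in $\tP_d$, including the empty one. Let $\mathcal A_0$ consist of zero and the unit vectors.

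\begin{thm}\label{thm:MS}
The set $S_{\la,M}$ is the Minkowski sum of $M$ copies of $\mathcal A_0$ and $\la_d$ copies of $\mathcal A_d$, $1\le d\le n$.
\end{thm}
\begin{proof}
We first show that the Minkowski sum lies in $S_{\la,M}$. An element of $\mathcal A_0$ contributes at most $1$ to the left hand side of \eqref{eq:ineq}. Let $A\subset\tP_d$ be an antichain. An open chain meets each translate $\sigma^jA$ at most once, and it misses this translate unless $\underline{x_1}\le d+jn\le\overline{x_k}$. For a closed chain $C$, the union of the sets $\sigma^{iw}C$, $i\in\bZ$, is totally ordered. It therefore meets each of $A,\sigma A,\dots,\sigma^{w-1}A$ at most once. In both cases $A$ contributes to $s(C)$ at most the coefficient of $\la_d$ in $\la(C)$, as required.

Conversely, let $s\in S_{\la,M}$. Define $\Lambda$ by $\Lambda(0)=0$ and $\Lambda(d)-\Lambda(d-1)=\la_d$. Put $l(x)=\Lambda(\underline x-1)$ and $u(x)=\Lambda(\overline x)$. These functions are weakly increasing, and $l\le u$. Consider functions $g^-,g^+$ on $\tP$ with $g^\pm(\sigma x)=g^\pm(x)+|\la|$, and vectors $e\in\bR_{\ge0}^\Pi$, such that
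\begin{equation}\label{eq:LP}
\begin{gathered}
l\le g^-\le g^+\le u,\qquad g^+(x)\le g^-(y)\ \text{ for } x<y,\\
g^+(x)-g^-(x)+e_x\ge s_x.
\end{gathered}
\end{equation}
We claim that there is an integer solution with $\sum e_x\le M$.

Fix representatives of the elements of $\Pi$ and take the values of $g^\pm$ on them as unknowns. The condition for $x<y$ is automatic if $\overline x<\underline y$, so finitely many conditions remain. A solution is given by $g^\pm=l$, $e=s$. The matrix of the system is obtained from the transposed incidence matrix of a directed graph by deleting one column and adding unit columns, so it is totally unimodular. By \cite[Chapter 19]{Sch}, the minimum of $\sum e_x$ and the maximum of the dual program are equal, and both are attained at integer points.

The dual program maximizes the gain of a non-negative circulation in the graph with nodes $o$ and $x^\pm$, $x\in\Pi$, and with the following arcs:
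\begin{itemize}
\item $o\to x^-$ of gain $l(x)$, and $x^+\to o$ of gain $-u(x)$;
\item $x^+\to y^-$ of gain $-j|\la|$, for each remaining condition $x<\sigma^jy$;
\item two arcs $x^-\to x^+$: one of gain $0$, and a \emph{marked} one of gain $s_x$ and capacity $1$.
\end{itemize}
Decompose an optimal integer circulation into directed cycles. A cycle through $o$ lifts to a sequence $x_1<\dots<x_k$ in $\tP$, and its unmarked arcs have total gain $l(x_1)-u(x_k)$. A cycle avoiding $o$ lifts to a sequence $x_1<\dots<x_k<\sigma^wx_1$ with $w\ge1$, and its unmarked arcs have total gain $-w|\la|$.

In each cycle let $C$ consist of the cells at which the marked arc is used. If $C$ is empty, the gain of the cycle is non-positive. Otherwise $C$ is an open or a closed chain, and the gain is at most $s(C)-\la(C)$ because $l$ and $u$ are monotone. By the capacity bounds these chains form a family. Hence the total gain is at most $M$ by \eqref{eq:ineq}, which proves the claim.

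Take an integer solution with $\sum e_x\le M$. For $1\le\tau\le|\la|$ let
\[
A_\tau=\{x\in\tP:\ g^-(x)<\tau\le g^+(x)\}.
\]
By \eqref{eq:LP} this is an antichain, and it lies in $\tP_d$ if $\Lambda(d-1)<\tau\le\Lambda(d)$. An element $x\in\Pi$ is covered $g^+(x)-g^-(x)$ times by the images of the sets $A_\tau$. So $s$ is bounded coordinatewise by $e$ plus the sum of their indicator vectors, which is an element of the Minkowski sum. Each $\mathcal A_d$ is closed under lowering coordinates within $\bZ_{\ge0}^\Pi$. Therefore so is the Minkowski sum, and it contains $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The statement on integer points follows at once. A suitable positive multiple $kp$ of any vertex $p$ of $X_{\la,M}$ lies in $S_{k\la,kM}$. Hence
$X_{\la,M}=M\operatorname{conv}\mathcal A_0+\sum_d\la_d\operatorname{conv}\mathcal A_d$,
and the statement on polytopes follows.
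\end{proof}

\section{Representation theory}\label{sec:rep}
\subsection{Cyclic modules}
Here $Q$ is any acyclic quiver. View $H$ as an abelian Lie algebra. An element $f$ acts on $P_d\oplus I_d$ by $(x,y)\mapsto(0,f_dx)$, and hence on the exterior power of degree $\dim P_d$. Let $\ell_d$ span the line $\det P_d$ in this power. Similarly, $f$ acts on $\bC\oplus H$ by $(t,h)\mapsto(0,tf)$; let $v=(1,0)$. We put
\[
\ell_{\la,M}=v^{\T M}\T\bigotimes_d\ell_d^{\T\la_d},\qquad L_{\la,M}=S(H)\ell_{\la,M}.
\]
For the degenerate flag varieties these are the modules $L^a_{\la,M}$ of \cite{F2}, since by \cite{FFL} a PBW degenerate module is the cyclic product of fundamental ones.

We pair $S(H)$ with $\bC[H]$ by $\langle\theta,\Phi\rangle=(\partial_\theta\Phi)(0)$. The coordinates of $\exp(f)\ell_d$ are, up to sign, the minors of $f_d$ of all sizes, including the empty minor $1$. Let $R_{\la,M}\subset\bC[H]$ be the span of the products of a polynomial of degree at most $M$ and, for each $d$, of $\la_d$ minors of $f_d$. This is the span of the coordinates of $\exp(f)\ell_{\la,M}$. Therefore the annihilator of $\ell_{\la,M}$ is $R_{\la,M}^\perp$, and $L_{\la,M}^*=R_{\la,M}$.

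The ideal $J_{\la,M}$ is homogeneous of finite codimension. A polynomial $\Phi$ is orthogonal to the ideal generated by $f^k$ if and only if $\partial_f^k\Phi=0$. Hence the dual of $S(H)/J_{\la,M}$ is
\begin{equation}\label{eq:Rtilde}
\widetilde R_{\la,M}=\{\Phi:\ \deg_z\Phi(h+zf)\le M+\la(f)\text{ for all }f,h\in H\}.
\end{equation}

\begin{lem}\label{lem:rel}
One has $R_{\la,M}\subset\widetilde R_{\la,M}$. For $f^{(1)},\dots,f^{(k)}\in H$, the product $\prod_a(f^{(a)})^{D_a}$ lies in $J_{\la,M}$ whenever $\sum_aD_a>M+\sum_a\la(f^{(a)})$.
\end{lem}
\begin{proof}
A minor of $h_d+zf_d$ has degree at most $\rk f_d$ in $z$, which gives the inclusion. Rank is subadditive, so $(\sum z_af^{(a)})^D\in J_{\la,M}$ for $D=\sum D_a$ and all scalars $z_a$. Now take the coefficient of $\prod z_a^{D_a}$.
\end{proof}

For root vectors these products are the relations of \cite[Section 2]{F2}.

\subsection{Bases}
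We return to types $A$ and $\widetilde A$. By \eqref{eq:paths}, $H$ has a basis of matrix units $E_x$, $x\in\Pi$, with dual coordinates $z_x$. The matrix of $f_d$ is $(z_x)_{x\in\tP_d}$.

Give the cell $(c,\rho)$ the weight $(c-\rho)^2$, which is $\sigma$-invariant. We order the exponents $s\in\bZ_{\ge0}^\Pi$ by total weight, breaking ties lexicographically. This defines a monomial order on both $\bC[H]$ and $S(H)$. By the rearrangement inequality, the largest term of a minor of $f_d$ matches increasing columns with decreasing rows. So the exponents of the largest terms of these minors form the set $\mathcal A_d$.

\begin{lem}\label{lem:chain}
Let $C$ be an open or closed chain, let $s_x\in\bZ_{\ge0}$ for $x\in C$, and let $D=\sum s_x$. The span of the powers $f^D$ with $\la(f)\le\la(C)$ contains an element $\theta_C$ whose smallest monomial is $\prod_{x\in C}E_x^{s_x}$.
\end{lem}
\begin{proof}
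We may assume $D>0$. List the cells of $C$ with multiplicities $s_x$, in increasing order, as $(c_i,\rho_i)$, $1\le i\le D$. We take $f$ of the form $\sum v_cy_\rho E_{(c,\rho)}$, with scalar parameters $v_c$ and $y_\rho$.

Suppose that $C$ is open. The sum is then taken over all cells whose paths lie in $[\underline{x_1},\overline{x_k}]$. The matrix $f_d$ is a sum of matrices of rank at most one, one for each lift of $d$ to this interval. Hence $\la(f)\le\la(C)$. Let $\theta_C$ be the coefficient of $\prod_iv_{c_i}y_{\rho_i}$ in $f^D$. It is a combination, with positive coefficients, of the monomials
\begin{equation}\label{eq:perm}
\prod_{i=1}^DE_{(c_i,\rho_{\pi(i)})},
\end{equation}
where $\pi$ runs over the permutations for which all the pairs are cells.

Suppose that $C$ is closed. Extend the list to all $i\in\bZ$ by the rule $(c_{i+D},\rho_{i+D})=\sigma^w(c_i,\rho_i)$. Both sequences remain weakly increasing. Introduce one more parameter $q\in\bC^*$, impose $v_{c+wn}=qv_c$ and $y_{\rho+wn}=q^{-1}y_\rho$, and take the sum defining $f$ over $\tP/\langle\sigma^w\rangle$. Each $f_d$ is a sum of $w$ matrices of rank at most one, so again $\la(f)\le\la(C)$.

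View $f^D$ as a Laurent polynomial in $q$ and in the $v_c,y_\rho$ with $0\le c,\rho<wn$. Let $\theta_C$ be the coefficient of the monomial $\prod_{i=1}^Dv_{c_i}y_{\rho_i}$. In any contributing product we can choose representatives with columns $c_1,\dots,c_D$. The rows are then $\rho_{\pi(1)},\dots,\rho_{\pi(D)}$, with the $\pi(i)$ distinct modulo $D$. Comparing the powers of $q$ gives $\sum_{i=1}^D\pi(i)=\sum_{i=1}^Di$. Thus $\theta_C$ is again a positive combination of monomials \eqref{eq:perm}, where $\pi$ is now an affine permutation: $\pi(i+D)=\pi(i)+D$.

In both cases $\pi=\mathrm{id}$ occurs. If $\pi\ne\mathrm{id}$, then $\pi(i)>\pi(i+1)$ for some $i$. Exchange these two values, periodically in the closed case. This lowers the length of $\pi$, and it lowers $\sum_{j=1}^D(c_j-\rho_{\pi(j)})^2$ by
\[
2(c_{i+1}-c_i)(\rho_{\pi(i)}-\rho_{\pi(i+1)})\ge0.
\]
If this number is zero, the collection of pairs does not change (modulo $\sigma^w$ in the closed case). The argument does not require the intermediate pairs to be cells. So every monomial \eqref{eq:perm} other than $\prod E_x^{s_x}$ has strictly larger weight.
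\end{proof}

\begin{thm}\label{thm:bas}
In types $A$ and $\widetilde A$ one has $R_{\la,M}=\widetilde R_{\la,M}$. The exponents of the largest monomials of the non-zero elements of this space form the set $S_{\la,M}$. Moreover, $L_{\la,M}\simeq S(H)/J_{\la,M}$, and the vectors $E^s\ell_{\la,M}$, $s\in S_{\la,M}$, form a basis of this module.
\end{thm}
\begin{proof}
By Theorem \ref{thm:MS}, each $s\in S_{\la,M}$ is the exponent of the largest monomial of a product $\Phi_s\in R_{\la,M}$ of minors and coordinates.

Let $s\in\bZ_{\ge0}^\Pi$ violate \eqref{eq:ineq} for a family $(C_a)$. By Lemmas \ref{lem:rel} and \ref{lem:chain}, $\prod_a\theta_{C_a}\in J_{\la,M}$. Multiplying by the factors $E_x^{s_x}$ with $x$ outside the family, we get $\theta\in J_{\la,M}$ with smallest monomial $E^s$. If $z^s$ were the largest monomial of some $\Phi\in\widetilde R_{\la,M}$, then $s$ would be the only exponent common to $\theta$ and $\Phi$. This would give $\langle\theta,\Phi\rangle\ne0$, a contradiction. Hence
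\[
|S_{\la,M}|\le\dim R_{\la,M}\le\dim\widetilde R_{\la,M}\le|S_{\la,M}|,
\]
and the first two claims follow. Passing to orthogonal complements gives the presentation of $L_{\la,M}$. Finally, the matrix $\langle E^s,\Phi_{s'}\rangle$, $s,s'\in S_{\la,M}$, is triangular with non-zero diagonal.
\end{proof}

\section{Geometry}\label{sec:geom}
Until Section \ref{sec:rings}, $Q$ is an arbitrary acyclic quiver. Since $\bC Q$ is hereditary, submodules of $P$ are projective and quotients of $I$ are injective. In particular, for submodules $N\subset P$ and $N'\subset I$ the map
\begin{equation}\label{eq:surj}
H\to\Hom_Q(N,I/N')
\end{equation}
is surjective: one first lifts to a map $N\to I$ and then extends it to $P$.

\begin{lem}\label{lem:insep}
Two degenerations of the same module are inseparable. If $Q$ is Dynkin, any two modules of the same dimension vector are inseparable. If $A$ and $B$ are non-zero and inseparable, then $\Hom_Q(A,B)\ne0$.
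\end{lem}
\begin{proof}
For an orbit $O\subset\Rep_r$, the set $\overline O\times\overline O$ is the closure of $O\times O$. For a Dynkin quiver, $\Rep_r$ has a dense orbit by Gabriel's theorem. The last claim is the upper semicontinuity of $\dim\Hom_Q$.
\end{proof}

\subsection{Graph closures}
For $f\in H$ let
\[
\cF^f=\{U\in\cF:\ \im f\subset U\subset\ker f\oplus I\}.
\]
Thus $U\in\cF^f$ if and only if $f$ induces a map $\bar f:P/N_P\to N_I$. The assignment $U\mapsto U/\im f$ identifies $\cF^f$ with $\cF(\ker f,\coker f)$, a variety of the same kind as $\cF$. Under this identification, the pair $(P/N_P,N_I)$ is replaced by $(\ker\bar f,\coker\bar f)$. By \eqref{eq:surj}, the open cell of $\cF(\ker f,\coker f)$ consists of the points
\[
U_{f,h}=\{(x,y):\ fx=0,\ y-hx\in\im f\},\qquad h\in H.
\]

\begin{lem}\label{lem:line}
One has $\lim_{\tau\to0}\imath(h+f/\tau)=U_{f,h}$. In particular, $([0:f],U_{f,h})\in\G$ for $f\ne0$.
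\end{lem}
\begin{proof}
Write $P_d=\ker f_d\oplus P'_d$. The graph of $h_d+f_d/\tau$ is spanned by the vectors $(x,hx)$, with $x$ in a basis of $\ker f_d$, and $(\tau x,\tau hx+fx)$, with $x$ in a basis of $P'_d$. At $\tau=0$ these vectors form a basis of $(U_{f,h})_d$. Also, $[1:h+f/\tau]$ tends to $[0:f]$ if $f\ne0$.
\end{proof}

\begin{lem}\label{lem:closure}
If $P/N_P$ and $N_I$ are inseparable, then $U\in\overline{\imath(H)}$.
\end{lem}
\begin{proof}
Let $r=\dim N_I$. Let $Y$ be the set of tuples $(A,B,\pi,\iota,h)$, where $A,B\in\Rep_r$, $\pi:P\to A$ is an epimorphism, $\iota:B\to I$ is a monomorphism, and $h\in H$. The dimensions of $\Hom_Q(P,A)$ and $\Hom_Q(B,I)$ depend only on $r$. Hence $Y$ is open in a vector bundle over $\Rep_r\times\Rep_r$, and the projection $p:Y\to\Rep_r\times\Rep_r$ is an open map. Consider the morphism
\[
\gamma:Y\to\cF,\qquad \gamma(A,B,\pi,\iota,h)=\{(x,y):\ \pi x=0,\ y-hx\in\im\iota\}.
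\]
The module $U/N_I$ is the graph of a homomorphism $N_P\to I/N_I$. By \eqref{eq:surj}, $U$ is therefore the image of a tuple with $A\simeq P/N_P$ and $B\simeq N_I$.

Let $Z\subset\Rep_r\times\Rep_r$ be the set of isomorphic pairs. If $j:A\to B$ is an isomorphism, then $\gamma(A,B,\pi,\iota,h)=U_{\iota j\pi,h}$. So Lemma \ref{lem:line} gives $\gamma(p^{-1}Z)\subset\overline{\imath(H)}$. Since $p$ is open, $p^{-1}(\overline Z)$ is the closure of $p^{-1}Z$, and the lemma follows.
\end{proof}

\subsection{The fibers}
Let $\cO=\bC[[\tau]]$. An \emph{arc} is an element $F\in H\T\bC((\tau))$. Every point of $\G$ is the limit of $([1:F],\imath(F))$ for some arc. If $F$ has a pole, this limit has the form $([0:f],U)$, where $f$ is the leading coefficient of $F$.

\begin{lem}\label{lem:arc}
Let $F$ be an arc with a pole of order $m>0$ and limit $([0:f],U)$.
\begin{enumerate}
\item One has $U\in\cF^f$, and $\ker\bar f$ and $\coker\bar f$ are inseparable.
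\item If $\bar f$ is an isomorphism, then $F=h+\tau^{-m}\tilde f$, where $h,\tilde f\in H\T\cO$ and $\rk\tilde f_d\le\rk f_d$ over $\bC((\tau))$ for all $d$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\cU$ be the intersection of the graph of $F$ with $(P\oplus I)\T\cO$. It is a representation of $Q$ in free $\cO$-modules, and $\cU/\tau\cU=U$. Consider the homomorphisms
\[
a:\cU\to P\T\cO,\ \ (x,y)\mapsto x,\qquad b:P\T\cO\to\cU,\ \ x\mapsto(\tau^mx,\tau^mFx).
\]
Both $ab$ and $ba$ equal $\tau^m$. Let $a_0$ and $b_0$ be the reductions modulo $\tau$. Then $\ker a_0=N_I$, $\im a_0=N_P$ and $b_0=f$. The equalities $a_0b_0=0$ and $b_0a_0=0$ show that $U\in\cF^f$, and
\begin{equation}\label{eq:homology}
\ker\bar f=\ker b_0/\im a_0,\qquad \coker\bar f=\ker a_0/\im b_0.
\end{equation}

At each vertex $d$ choose bases of $\cU_d$ and $P_d\T\cO$ in which $a_d$ is diagonal, with entries $\tau^k$, $0\le k\le m$. Then $b_d$ is diagonal with entries $\tau^{m-k}$. We call $k$ the level of the two corresponding basis vectors. Modulo $\tau$, the spaces $\im a_0\subset\ker b_0$ are spanned by the vectors of levels $k=0$ and $k<m$. The spaces $\im b_0\subset\ker a_0$ are spanned by the vectors of levels $k=m$ and $k>0$.

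In the matrices of the arrows of $P\T\cO$ and of $\cU$, keep only the rows and columns of levels $0<k<m$. This defines two representations $\mathcal A$ and $\mathcal B$ over $\cO$. By \eqref{eq:homology}, their reductions modulo $\tau$ are $\ker\bar f$ and $\coker\bar f$. Since $a$ is a diagonal homomorphism, its corresponding blocks form a homomorphism $\mathcal B\to\mathcal A$. It is invertible over $\bC((\tau))$. Hence the two reductions are inseparable, proving (1).

If $\bar f$ is an isomorphism, only the levels $0$ and $m$ occur. A basis vector $x\in P_d\T\cO$ of level $0$ satisfies $Fx\in I_d\T\cO$. For the basis vectors of level $m$, the vectors $\tau^mFx$ are independent modulo $\tau$, and there are $\rk f_d$ of them. So the image of $\tau^mF$ modulo $\tau^m$ is a representation $T_m$ in free $\cO/\tau^m$-modules of ranks $\rk f_d$.

Lift the matrices of $T_m$ to obtain a representation $T$ over $\cO$. The maps from $P\T\cO/\tau^m$ to $T_m$ and from $T_m$ to $I\T\cO/\tau^m$ lift as well, because
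\[
\Hom(P\T\cO,T)=\bigoplus_iV_i^*\T T_i,\qquad \Hom(T,I\T\cO)=\bigoplus_jT_j^*\T W_j,
\]
and likewise modulo $\tau^m$. The composition $\tilde f$ of the lifts satisfies $\tilde f\equiv\tau^mF\pmod{\tau^m}$. This proves (2).
\end{proof}

\begin{thm}\label{thm:geom}
For $0\ne f\in H$ and $U\in\cF$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $([0:f],U)\in\G$;
\item $U\in\cF^f$, and $\ker\bar f$ and $\coker\bar f$ are inseparable;
\item $U$ lies in the closure of $\{U_{f,h}:h\in H\}$.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma \ref{lem:arc} shows that (i) implies (ii). Lemma \ref{lem:closure}, applied to $\cF(\ker f,\coker f)$, shows that (ii) implies (iii). Lemma \ref{lem:line} shows that (iii) implies (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The points $([t:f],U)\in\G$ with $t\ne0$ lie over $\imath(H)$. So (1) follows from Theorem \ref{thm:geom}.

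For Dynkin quivers, Lemma \ref{lem:insep} gives the equality in (2) as sets. The bilinear equations
\begin{equation}\label{eq:bilinear}
fx=ty\ \text{ for }(x,y)\in U,\qquad (tx,fx)\in U\ \text{ for }x\in P
\end{equation}
hold on the graph of $\imath$, and hence on $\G$. Fix $U$ with $N_I\ne0$. Then \eqref{eq:bilinear} is a linear system in $(t,f)$, equivalent to $t=0$, $f(N_P)=0$, $f(P)\subset N_I$. The scheme-theoretic fiber is thus a closed subscheme of $\bP\Hom_Q(P/N_P,N_I)$ containing all its points. As a projective space is reduced, the two coincide.

A connected quiver which is not Dynkin contains an extended Dynkin subquiver, not necessarily full. This subquiver has non-isomorphic simple regular modules $A$ and $B$ of the same dimension vector $\delta$ (see \cite{CB}). Extend them by zero to $Q$. Then $\Hom_Q(A,B)=0$, so $A$ and $B$ are not inseparable.

Let $S$ be the semisimple module of dimension vector $\delta$. Both $A\oplus S$ and $B\oplus S$ are degenerations of $A\oplus B$, so they are inseparable. Choose $N_P\subset P$ and $N_I\subset I$ with $P/N_P\simeq A\oplus S$ and $N_I\simeq B\oplus S$, and put $U=N_P\oplus N_I$. By Lemma \ref{lem:closure}, $U\in\overline{\imath(H)}=\varphi(\G)$, so the fiber is not empty. The map $0\oplus\mathrm{id}_S$ has kernel $A$ and cokernel $B$, so its class is not in the fiber. This proves (3).
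\end{proof}

\begin{cor}
If $Q$ is Dynkin, then $\G$ is the set of solutions of \eqref{eq:bilinear} in $\bP(\bC\oplus H)\times\cF$. The fiber of $\G\to\bP(\bC\oplus H)$ over $[0:f]$ is, as a set, $\cF(\ker f,\coker f)$.
\end{cor}
\begin{proof}
For $t\ne0$ the equations say that $U=\imath(f/t)$. For $t=0$ they say that $U\in\cF^f$. Now apply Theorem \ref{thm:geom} and Lemma \ref{lem:insep}.
\end{proof}

\begin{rem}
The argument in \cite[Section 3]{F2} approximates a map $P/N_P\to N_I$ by isomorphisms. These need not exist: already for $SL_3$, one of the two modules can be indecomposable and the other semisimple. Lemma \ref{lem:closure} avoids this step by letting the modules vary.
\end{rem}

\subsection{Coordinate rings and degenerations}\label{sec:rings}
We use the Pl\"ucker embedding
\[
\G\subset\bP(\bC\oplus H)\times\prod_d\bP\big(\Lambda^{\dim P_d}(P_d\oplus I_d)\big).
\]
Let $\cO(\la,M)$ be the restriction of the line bundle of degree $M$ on the first factor and of degrees $\la_d$ on the others. On the dense subset $H$, the homogeneous coordinates become $1$, the coordinates of $f$, and the minors of the $f_d$. Hence, for any $Q$, the homogeneous coordinate ring of $\G$ is
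\[
\cR=\bigoplus_{\la,M}R_{\la,M}=\bigoplus_{\la,M}L_{\la,M}^*.
\]

We need the following facts from \cite[Section 2]{CHV}. Suppose that a graded subalgebra of a complex polynomial ring has a finitely generated initial algebra. Then it degenerates flatly to this initial algebra. If the initial algebra is normal, then the subalgebra is normal and Cohen--Macaulay, with rational singularities.

\begin{proof}[Proof of Theorem \ref{C}]
The statements on $L_{\la,M}$ are contained in Theorem \ref{thm:bas}. Let $M$ and all $\la_d$ be positive. Then $\cO(\la,M)$ embeds $\G$ into $\bP(L_{\la,M})$, with homogeneous coordinate ring $\bigoplus_kR_{k\la,kM}$. By Theorem \ref{thm:bas}, the initial algebra of this ring is the semigroup algebra of
\[
\{(k,s):\ k\ge0,\ s\in S_{k\la,kM}\}.
\]
This is the set of all integer points in the cone over $X_{\la,M}$. So the initial algebra is finitely generated and normal, and it defines the toric variety of $X_{\la,M}$. The cited facts complete the proof.
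\end{proof}

\section{General case}\label{sec:gen}
Let $Q$ be any acyclic quiver and let $\widetilde\G\to\G$ be the normalization. It is an isomorphism over the open cell $H$. Let $\Delta_d$ be the Pl\"ucker coordinate $\det(U_d\to P_d)$. The section $\varepsilon=t^M\prod_d\Delta_d^{\la_d}$ trivializes $\cO(\la,M)$ over $H$. Hence every section on $\widetilde\G$ has the form $\Phi\varepsilon$ with $\Phi\in\bC[H]$.

\begin{thm}\label{thm:sections}
The section $\Phi\varepsilon$ is regular on $\widetilde\G$ if and only if $\Phi\in\widetilde R_{\la,M}$.
\end{thm}
\begin{proof}
Each arc extends to a morphism $\operatorname{Spec}\cO\to\widetilde\G$. Along the arc $h+f/\tau$ with $f\ne0$, the section $t$ vanishes to order one. The basis in the proof of Lemma \ref{lem:line} shows that $\Delta_d$ vanishes to order $\rk f_d$. So if $\Phi\varepsilon$ is regular, then $\Phi(h+f/\tau)$ has a pole of order at most $M+\la(f)$. This is condition \eqref{eq:Rtilde}.

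Conversely, let $\Phi\in\widetilde R_{\la,M}$. Suppose that $\Phi\varepsilon$ has a pole along a prime divisor $Z\subset\widetilde\G$. The image of $Z$ is an irreducible component of the boundary $\G\setminus H$.

Consider the boundary points $([0:f],U)$ for which $\bar f$ is an isomorphism. They form an open subset of the boundary, since it is defined by $\sum_d\rk f_d\ge\sum_d\dim(U_d\cap I_d)$. This subset contains all the points $([0:f],U_{f,h})$, so it is dense in the boundary by Theorem \ref{thm:geom}. Hence a general point of $Z$ maps into it.

Take an arc $F$ whose limit in $\widetilde\G$ is such a general point. Near this point, $\Phi\varepsilon$ is a local generator of the line bundle divided by a positive power of an equation of $Z$. So $\Phi\varepsilon$ has a pole along $F$.

On the other hand, write $F=h+\tau^{-m}\tilde f$ as in Lemma \ref{lem:arc}. The diagonal form of $a$ in the proof of that lemma shows that $\Delta_d$ vanishes to order $m\rk f_d$ along $F$. Thus $\varepsilon$ vanishes to order $m(M+\la(f))$. The degree bound in \eqref{eq:Rtilde} is a system of polynomial identities on the variety of homomorphisms with ranks at most $\rk f_d$, so it also holds for points over $\bC((\tau))$. Hence $\Phi(h+z\tilde f)\in\cO[z]$ has degree at most $M+\la(f)$. Substituting $z=\tau^{-m}$, we see that $\Phi\varepsilon$ is regular along $F$, a contradiction. So $\Phi\varepsilon$ has no polar divisors, and it is regular because $\widetilde\G$ is normal.
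\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The first claim follows from Theorem \ref{thm:sections} and \eqref{eq:Rtilde}. Consider the direct sum of the tautological line bundles of the projective spaces in the Pl\"ucker embedding, pulled back to $\widetilde\G$. Its total space is normal and maps properly and birationally onto $\operatorname{Spec}\cR$. Its ring of functions is $\bigoplus_{\la,M}\widetilde R_{\la,M}$, which is therefore the normalization of $\cR$. So $\cR$ is normal if and only if $R_{\la,M}=\widetilde R_{\la,M}$ for all $\la$ and $M$. By duality, this says that $J_{\la,M}$ is the annihilator of $\ell_{\la,M}$ for all $\la$ and $M$.
\end{proof}

\end{document}
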